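\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DO}{\Delta_\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\Av}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cubic NLS outside an obstacle]{Global well-posedness and scattering for the defocusing 3d cubic NLS outside an obstacle in $H^s$, $s>\frac12$}
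\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $iu_t+\Delta_\Omega u=|u|^2u$ outside a smooth compact obstacle in $\R^3$, with Dirichlet boundary condition. For strictly convex obstacles, Liu, Song and Zheng proved scattering under the assumption that the critical $\dot H^{1/2}$ norm stays bounded. We prove such a bound for all data in $H^s_D(\Omega)$, $s>\frac12$, and we do not need convexity. Outside any star-shaped obstacle, all these solutions are global and scatter. Global well-posedness holds outside any non-trapping obstacle, and also outside several convex bodies satisfying Ikawa's conditions. No smallness or symmetry is assumed.

In $\R^3$ the corresponding theorem is due to Su and Zhao, whose proof uses that a product of low frequency functions has low frequency. This is false for the Dirichlet Laplacian. We therefore decompose the solution according to its frequency in time. The other main ingredient is a local smoothing estimate with moving weights, which holds up to the boundary.
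\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a connected open set whose complement, the obstacle, is compact with smooth boundary. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
iu_t+\DO u=|u|^2u,\\
u(0)=u_0\in H^s_D(\Omega),\\
u|_{\partial\Omega}=0.
\end{cases}
\end{equation}
Here $\DO$ is the Dirichlet Laplacian and $\|f\|_{H^s_D}=\|(1-\DO)^{s/2}f\|_{L^2(\Omega)}$. Regular solutions conserve the mass and the energy,
\[
\int_\Omega|u|^2\,dx\qquad\text{and}\qquad\int_\Omega\tfrac12|\nabla u|^2+\tfrac14|u|^4\,dx .
\]
In $\R^3$ the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{1/2}$ norm. We are interested in the range $\frac12<s<1$, where the problem is subcritical but the energy may be infinite.

\begin{definition}[Solution]
Let $s>\frac12$ and let $I\ni0$ be an interval. A solution of \eqref{NLS} on $I$ is a function $u\in C(I;H^s_D)\cap L^2_{\rm loc}(I;L^\infty(\Omega))$ such that
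\[
u(t)=e^{it\DO}u_0-i\int_0^te^{i(t-t')\DO}(|u|^2u)(t')\,dt',\qquad t\in I.
\]
It is global if $I=\R$. A global solution scatters if there are $u_\pm\in H^s_D$ with $\|u(t)-e^{it\DO}u_\pm\|_{H^s_D}\to0$ as $t\to\pm\infty$.
\end{definition}

The theory of NLS outside non-trapping obstacles goes back to Burq--G\'erard--Tzvetkov \cite{BGT}. Global well-posedness of \eqref{NLS} in $H^1_0$ was proved by Anton \cite{Anton} and by Planchon--Vega \cite{PV}, and \cite{PV} also gives scattering in $H^1_0$ when the obstacle is star-shaped. For higher powers in the energy space, see Ivanovici--Planchon \cite{IP}, Ivanovici \cite{Iv}, Blair--Smith--Sogge \cite{BSS} and Killip--Visan--Zhang \cite{KVZ}.

Below the energy space, Liu--Song--Zheng \cite{LSZ} studied strictly convex obstacles. For the cubic equation their theorem says that a solution with
\begin{equation}\label{apriori}
u\in L^\infty_t\dot H^{1/2}_D\quad\text{on its maximal lifespan}
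\end{equation}
is global and scatters. This is the exterior analogue of a theorem of Kenig--Merle \cite{KM}. No conservation law yields \eqref{apriori}, and one would like to know that it holds.

In $\R^3$ this question has a long history. Bourgain \cite{Bo} proved global well-posedness for $s>\frac{11}{13}$. Scattering was obtained for $s>\frac45$ by Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, for $s>\frac57$ by Dodson \cite{Do13}, and for $s>\frac{49}{74}$ by Su \cite{Su}. Dodson \cite{Do19} reached $s>\frac12$ for radial data, and Su--Zhao \cite{SZ} recently did so for general data. For radial data the endpoint $\dot H^{1/2}$ has been settled by Chen--Shen--Su--Wu--Zhao \cite{CSSWZ}. For general powers, see Ma--Miao--Song--Zheng \cite{MMSZ}. These results suggest the following.

\begin{conjecture}\label{conj}
If the obstacle is convex and $s>\frac12$, then every solution of \eqref{NLS} satisfies \eqref{apriori}, is global, and scatters.
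\end{conjecture}

We are not aware of an earlier result of this kind for general large data, for any $s<1$ and any nonempty obstacle. We treat the whole range $\frac12<s<1$ in much more general geometries. Our assumption on $\Omega$ is local smoothing with an arbitrarily small loss:
\begin{equation}\label{LS}
\|\chi e^{it\DO}f\|_{L^2(\R\times\Omega)}\le C_{\chi,\eps}\|f\|_{H_D^{-1/2+\eps}}
\qquad\text{for all }\chi\in C_c^\infty(\R^3),\ \eps>0 .
\end{equation}
By Kato's theory of smooth operators \cite{Kato66}, \eqref{LS} follows from the bounds
\[
\|\chi(-\DO-\lambda^2\pm i0)^{-1}\chi\|_{L^2\to L^2}\le C_{\chi,\eps}\la\lambda\ra^{-1+\eps}.
\]
It therefore holds for all non-trapping obstacles \cite{BGT}, and in particular for star-shaped ones. By Burq \cite{Burq}, it also holds for finite unions of strictly convex bodies satisfying the conditions of Ikawa \cite{Ik}, for example any two disjoint ones. These obstacles have trapped rays.

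Our main result is the following.

\begin{theorem}\label{T1}
Assume \eqref{LS}. Let $\frac12<s<1$ and $u_0\in H^s_D(\Omega)$.
\begin{enumerate}
\item[(i)] The problem \eqref{NLS} has a unique global solution. For every $\eps>0$,
\[
\|u(t)\|_{H^s_D}\le C_\eps(1+\|u_0\|_{H^s_D})^{C}\la t\ra^\eps .
\]
\item[(ii)] If $u\in L^4(\R\times\Omega)$, then $u$ scatters.
\item[(iii)] If the obstacle is star-shaped, then $u$ scatters and
\[
\|u\|_{L^\infty(\R;H^s_D)}+\|u\|_{L^4(\R\times\Omega)}\le C(1+\|u_0\|_{H^s_D})^{C}.
\]
\end{enumerate}
Here $C$ depends only on $s$ and $\Omega$, and $C_\eps$ also on $\eps$.
\end{theorem}

\begin{remark}
Part (iii) proves Conjecture \ref{conj} below the energy space. In particular, the hypothesis \eqref{apriori} of \cite{LSZ} holds for all data in $\bigcup_{s>1/2}H^s_D$. The obstacle may be empty, in which case we recover the theorem of \cite{SZ} for $\frac12<s<1$.
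\end{remark}

\begin{remark}
We do not reach the endpoint $s=\frac12$; see Remark \ref{Rend}. Nor do we prove scattering for all non-trapping obstacles, which to our knowledge is open even for smooth data.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{T1}}
Everything follows from one estimate. It bounds a subcritical norm by an arbitrarily small power of the supercritical norm $L^4_{t,x}$. Data in $H^2_D$ give global solutions by Proposition \ref{PLWP}.

\begin{theorem}[A priori estimate]\label{T2}
Assume \eqref{LS}. Let $\frac12<s<1$, $s'=s+\frac14(s-\frac12)$ and $0<\eps\le1$. Every solution of \eqref{NLS} with $u_0\in H^2_D$ satisfies, for all $T\ge1$,
\[
\sup_{|t|\le T}\|u(t)-e^{it\DO}u_0\|_{H^{s'}_D}\le C_\eps(1+\|u_0\|_{H^s_D})^{C}\big(1+\|u\|_{L^4([-T,T]\times\Omega)}\big)^\eps ,
\]
where $C=C(s)$ and $C_\eps=C_\eps(s,\Omega)$.
\end{theorem}

The proof is a form of the $I$-method \cite{CKSTT}, combined with a long-time estimate proved by induction on frequency as in \cite{Do19}. We take a central idea from Su--Zhao \cite{SZ}. The interaction of a fast wave with the low frequencies is controlled by pairing the mass of the former with the energy of the latter across hyperplanes. The error in this identity is the same interaction at a lower frequency, multiplied by a small factor. Iteration then beats any polynomial bound.

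An obstacle causes two difficulties. The first is that the iteration needs the cube of a low frequency function to have no high frequencies, up to errors smaller than every power. A curved boundary destroys this property. Let $d(x)=\dist(x,\Omega^c)$. If $f$ is real and has bounded spectrum for $\DO$, then Taylor expansion in $d$ gives
\[
\Delta^2(f^3)=-24\,(\Delta d)\,(\partial_nf)^3\quad\text{on }\partial\Omega .
\]
So in general $f^3\notin H^5_D$. We instead split $u$ according to its frequency in \emph{time}. This splitting respects products, the linear equation and the boundary condition exactly. Trading space derivatives for time derivatives is a familiar device at high regularity \cite{Kato87,PTV}. Here we use it to construct an almost conserved local energy for rough solutions. Since the splitting is nonlocal in time, we replace the usual continuity argument by a downward induction on the frequency.

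The second difficulty is that reflection changes the direction of a wave, whereas the hyperplane argument needs a fixed direction. We extend a linear wave of frequency $K$ by zero and regard its normal derivative as a source in $\R^3$. The effect of this source is controlled by an estimate in a layer of width $K^{-1}$ around the obstacle.

Section \ref{S2} collects notation and the local theory. Section \ref{S3} proves the linear estimates with moving weights. Section \ref{S4} contains the induction on frequency. Theorems \ref{T2} and \ref{T1} are deduced in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notation and useful lemmas}
We assume \eqref{LS} throughout. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $\Omega$ and on fixed exponents. When a frequency $K$ (or $N$) has been specified, $X\lessapprox Y$ means that $X\le C_\eps K^\eps Y$ for every $\eps>0$. We put
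\[
\LL=i\partial_t+\DO,\qquad F(u)=|u|^2u,\qquad F'(u)h=2|u|^2h+u^2\bar h .
\]
The unit normal $n$ to $\partial\Omega$ points into $\Omega$. Functions on $\Omega$ are extended by zero. Spacetime norms are taken over all times unless an interval is indicated. For a set $\Lambda\subset[0,\infty)$ we write $P_\Lambda=\mathbf 1_\Lambda(\sqrt{-\DO})$.

For $0\le s\le1$, the space $H^s_D$ consists of the functions in $H^s(\R^3)$ that vanish on the obstacle, with equivalent norms. Also $H^2_D=H^2\cap H^1_0$; see \cite{LM}. The Dirichlet heat kernel is dominated by the Euclidean one. Hence $(1-\DO)^{-\beta/2}$ maps $L^q$ to $L^\infty$ when $\beta>3/q$, and $\|P_{[0,K]}f\|_\infty\lesssim K^{3/2}\|f\|_2$. Dyadic summation gives
\begin{equation}\label{Agmon}
\|f\|_\infty^2\lesssim\|\nabla f\|_2\|\DO f\|_2 .
\end{equation}

We recall the virial identity; see \cite{PV} or \cite[Section 6]{LSZ}.

\begin{lemma}[Virial identity]\label{Lvirial}
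Let $\iota\in\{0,1\}$ and let $u\in C_tH^2_D$ solve $\LL u=\iota F(u)$. Let $a\in C^\infty(\overline\Omega)$ be real, with bounded derivatives of orders $1$ to $4$. Then $M_a=2\Im\int_\Omega\bar u\,\nabla a\cdot\nabla u\,dx$ satisfies
\[
M_a'=\int_\Omega\Big(4\nabla^2a(\nabla u,\nabla\bar u)-|u|^2\Delta^2a+\iota|u|^4\Delta a\Big)dx+2\int_{\partial\Omega}|\partial_nu|^2\,\partial_na\,dS .
\]
\end{lemma}

A \emph{free wave of frequency} $K\ge1$ is a function $z=e^{it\DO}f$ with $\|f\|_2\le1$ and $f=P_{[K,2K]}f$. For $K=1$ we also allow $f=P_{[0,2]}f$.

\begin{lemma}[Local smoothing]\label{Lsmooth}
Let $\chi\in C_c^\infty(\R^3)$. A free wave of frequency $K$ satisfies
\[
K\|\chi z\|_{L^2_{t,x}}+\|\chi\nabla z\|_{L^2_{t,x}}\lessapprox K^{1/2}.
\]
Moreover, $\|\chi e^{it\DO}f\|_{L^2_tH^\beta_D}\lesssim_\eps\|f\|_{H_D^{\beta-1/2+\eps}}$ for $0\le\beta\le1$ and $\eps>0$.
\end{lemma}

\begin{proof}
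We may take $\chi$ real. Integration by parts gives
\[
\|\chi\nabla z\|_2^2\le2\|\chi z\|_2\|\chi\Delta z\|_2+4\|z\nabla\chi\|_2^2 .
\]
Applying \eqref{LS} to $z$ and $\Delta z$ proves the first claim. The second follows by interpolation and dyadic summation.
\end{proof}

\subsection{Littlewood--Paley theory in time}
The \emph{time spectrum} of a bounded function of $t$ is the support of its Fourier transform, in the dual variable $\tau$. Fix a real even $\varphi\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$. For dyadic $\lambda$ let $\Pi_\lambda$ be the Fourier multiplier $\varphi(\tau/\lambda^2)$, and put
\[
u_{\le\lambda}=\Pi_\lambda u,\qquad u_{>\lambda}=u-u_{\le\lambda}.
\]
These subscripts always refer to time frequency. The operator $\Pi_\lambda$ is convolution in $t$ with a real Schwartz kernel at scale $\lambda^{-2}$. It commutes with $\LL$ and $P_\Lambda$, and
\[
\Pi_{\lambda'}\Pi_\lambda=\Pi_\lambda\quad(\lambda'\ge2\lambda),\qquad
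\Pi_\lambda e^{it\DO}f=e^{it\DO}\varphi(-\DO/\lambda^2)f .
\]
If one factor has compact time spectrum, the spectrum of a product lies in the sum of the spectra. For a Banach space $X$ and $p\le q$ we have the Bernstein inequalities
\begin{equation}\label{Bern}
\begin{gathered}
\|\partial_tu_{\le\lambda}\|_{L^p_tX}\lesssim\lambda^2\|u_{\le\lambda}\|_{L^p_tX},\qquad
\|u_{>\lambda}\|_{L^p_tX}\lesssim\lambda^{-2}\|\partial_tu\|_{L^p_tX},\\
\|u_{\le\lambda}\|_{L^q_tX}\lesssim\lambda^{\frac2p-\frac2q}\|u\|_{L^p_tX}.
\end{gathered}
\end{equation}

\subsection{Strichartz estimates and local well-posedness}

\begin{proposition}[Strichartz estimates]\label{PStr}
Let $2<p<\infty$, $\frac1p+\frac1q=\frac12$ and $\eps>0$. Then
\[
\|e^{it\DO}f\|_{L^p_tL^q_x(\R\times\Omega)}\lesssim_\eps\|f\|_{H_D^{1/p+\eps}}.
\]
\end{proposition}

\begin{proof}
For non-trapping obstacles this holds with $\eps=0$, by Blair--Smith--Sogge \cite[Theorem 1.1]{BSS}. It also holds in $\R^3$. We reduce to these cases by the localization argument of \cite{ST,BGT}.

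Near any boundary point, the obstacle coincides with a strictly star-shaped one, namely a $C^1$-small smooth deformation of a tangent ball. So there is a finite smooth partition of unity $\{\chi_l\}$ on $\overline\Omega$ with the following properties. Each $\nabla\chi_l$ has compact support. Near the support of $\chi_l$, the domain $\Omega$ coincides with a domain $\Omega_l$ that is non-trapping or equal to $\R^3$.

Let $z$ be a free wave of frequency $K$. Then $\chi_lz$ solves the Schr\"odinger equation in $\Omega_l$ with the compactly supported forcing $f_l=2\dive(z\nabla\chi_l)-z\Delta\chi_l$. Lemma \ref{Lsmooth} gives
\[
\|f_l\|_{L^2_tH_D^{-\beta}(\Omega_l)}\lessapprox K^{1/2-\beta}
\]
for $\beta=0,1$, hence for $0\le\beta\le1$. Take $\beta=\frac12-\frac1p-\eps$ with $\eps$ small. In $\Omega_l$ we combine the homogeneous estimate, the dual of Lemma \ref{Lsmooth} and the Christ--Kiselev lemma \cite{CK}. This yields $\|\chi_lz\|_{L^p_tL^q_x}\lessapprox K^{1/p+\eps}$. Now sum over $l$ and $K$.
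\end{proof}

\begin{proposition}[Local well-posedness]\label{PLWP}
Let $\frac12<s\le1$ and $Y\ge1$. There is $T_0\gtrsim Y^{-C}$ such that, for $\|u_0\|_{H^s_D}\le Y$, the problem \eqref{NLS} has a solution on $[-T_0,T_0]$ whose norm in $L^\infty_tH^s_D\cap L^2_tL^\infty_x\subset L^4_{t,x}$ is $O(Y)$. In this norm the solution is a Lipschitz function of $u_0$. Solutions are unique on any interval. If $u_0\in H^2_D$, the solution is global, belongs to $C(\R;H^2_D)$, and conserves mass and energy.
\end{proposition}

\begin{proof}
Choose $(p,q)$ in Proposition \ref{PStr} with $\frac1p+\frac3q<s$. Then $\|e^{it\DO}f\|_{L^p_tL^\infty_x}\lesssim\|f\|_{H^s_D}$. The product rule in $H^s(\R^3)$ gives, on $[-T_0,T_0]$,
\[
\|F(u)\|_{L^1_tH^s_D}\lesssim T_0^{1-2/p}\|u\|_{L^p_tL^\infty_x}^2\|u\|_{L^\infty_tH^s_D},
\]
and a similar trilinear bound for differences. The contraction principle applies in $C_tH^s_D\cap L^p_tL^\infty_x$. Uniqueness follows from Gronwall's inequality in $L^2$.

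Since $\|F(u)\|_{H^2_D}\lesssim\|u\|_\infty^2\|u\|_{H^2_D}$, the $H^2_D$ regularity persists as long as the $H^1_D$ solution exists. Such a solution conserves mass and energy, so it is global.
\end{proof}

\section{Local smoothing with moving weights}\label{S3}

\subsection{The boundary layer}
The bound on the normal derivative in the next lemma is known \cite{PV}. We also need the layer estimate that accompanies it.

\begin{lemma}\label{Llayer}
A free wave $z$ of frequency $K$ satisfies
\[
\int_\R\int_{\partial\Omega}|\partial_nz|^2\,dS\,dt\lessapprox K,\qquad
\int_\R\int_\Omega\frac{|z|^2}{(1+Kd(x))^{7}}\,dx\,dt\lessapprox K^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $d_0>0$ such that normal coordinates are valid on $\{d\le3d_0\}$. Let $\psi$ be a smooth function equal to $1$ on $[0,d_0]$ and to $0$ on $[2d_0,\infty)$. We use Lemma \ref{Lvirial} with $a=\alpha(d(x))$, where
\[
\alpha'(d)=\psi(d)\Big(2-\frac1{1+Kd}\Big).
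\]
Then $|M_a|\lesssim K$, and $\partial_na=1$ on $\partial\Omega$. On $\{d\le2d_0\}$,
\[
\nabla^2a=\frac{K\,\nabla d\otimes\nabla d}{(1+Kd)^2}+O(1),\qquad
\Delta^2a=\frac{6K^3}{(1+Kd)^4}+O(K^2).
\]
The Jacobian of the normal coordinates is $1+O(d)$. Replacing it by $1$ changes these two expressions by $O(1)$ and $O(K^2)$. Lemma \ref{Lsmooth} bounds the time integral of all the error terms by $\lessapprox K$. On any bounded time interval $I$ we therefore have
\begin{equation}\label{layer1}
\int_I\int_{\partial\Omega}\bigg(2|\partial_nz|^2+\int_0^{d_0}\Big(\frac{4K|\partial_\zeta z|^2}{(1+K\zeta)^2}-\frac{6K^3|z|^2}{(1+K\zeta)^4}\Big)d\zeta\bigg)dS\,dt\lessapprox K,
\end{equation}
where $\zeta=d(x)$ is the normal coordinate.

If $f(0)=0$, integration by parts gives $\int_0^X(1+\zeta)^{-4}|f|^2\le\frac23\int_0^X(1+\zeta)^{-3}|f||f'|$. By Cauchy--Schwarz,
\[
\int_0^X(1+\zeta)^{-2}|f'|^2\ge\frac94\int_0^X(1+\zeta)^{-4}|f|^2 .
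\]
So the inner integral in \eqref{layer1} is at least $3K^3\int_0^{d_0}(1+K\zeta)^{-4}|z|^2d\zeta$. This proves the first estimate, and the second on $\{d\le d_0\}$.

Finally take $a=\la x\ra$, which is convex and has $-\Delta^2a=15\la x\ra^{-7}$. By the first estimate, $\iint\la x\ra^{-7}|z|^2\lessapprox K$. This suffices, because $(1+Kd)^{-7}\lesssim K^{-7}\la x\ra^{-7}$ on $\{d\ge d_0\}$.
\end{proof}

\subsection{The homogeneous estimate}
Given $\mu\ge1$ and a unit vector $\omega$, we define averages over slabs by
\[
f^\omega(\zeta)=\int_{\R^3}\phi_\mu(\zeta-x\cdot\omega)f(x)\,dx,\qquad\phi_\mu(\zeta)=\frac{\mu}{1+\mu^2\zeta^2}.
\]
We will use that
\begin{equation}\label{phi}
\phi_\mu\le\mu,\qquad|\phi_\mu'|\le\mu\phi_\mu,\qquad\phi_\mu(\zeta+\zeta')\le2\la\mu\zeta'\ra^2\phi_\mu(\zeta).
\end{equation}
In the next proposition, $e$ should be thought of as an energy density that travels at speed at most $\nu$.

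\begin{proposition}\label{Pmoving}
There is an absolute constant $A_0\ge4$ with the following property. Let $1\le\mu\le\nu$ and $K\ge A_0\nu$, and let $I$ be an interval. Suppose that $e,j,g\in C(I;L^1(\R^3))$ and $0\le c\in L^1(I)$ satisfy $e\ge0$ and
\begin{gather*}
\partial_te+\dive j=g,\qquad |j|^\omega\le\nu e^\omega+c(t)\quad\text{for all unit vectors }\omega,\\
\sup_{t\in I}\|e(t)\|_{1}+\|g\|_{L^1(I\times\R^3)}+\|c\|_{L^1(I)}\le E .
\end{gather*}
Let $b$ be a real function with $b^2+|\nabla b|^2\le e$ and $b^2\le EK$ on $I\times\R^3$. Then every free wave $z$ of frequency $K$ satisfies
\[
\int_I\int_\Omega b^2|z|^2\,dx\,dt\lessapprox E/\mu .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Decomposition by direction.

The extension of $z$ by zero solves $(i\partial_t+\Delta)z=\partial_nz\,dS$ in $\R\times\R^3$. Let $c_0$ be a small absolute constant. Choose $O(1)$ smooth symbols $q_l$, adapted to balls $B(\xi_l,c_0K)$ with $K/2\le|\xi_l|\le4K$, whose sum is $1$ on $\{K/2\le|\xi|\le4K\}$. Write
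\[
z=z_0+\sum_ly_l,\qquad y_l=q_l(D)z .
\]
The time spectrum of $z$ lies in $K^2\le|\tau|\le4K^2$. So on the Fourier support of $z_0$, the symbol of $i\partial_t+\Delta$ has size $\gtrsim K^2+|\xi|^2$. By duality, the trace inequality $\|f\|_{L^2(\partial\Omega)}^2\lesssim\|f\|_2\|f\|_{H^1}$ and Lemma \ref{Llayer} give
\[
\|z_0\|_{L^2_{t,x}}\lesssim\|(K^2-\Delta)^{-1}(\partial_nz\,dS)\|_{L^2_{t,x}}\lesssim K^{-3/2}\|\partial_nz\|_{L^2(\R\times\partial\Omega)}\lessapprox K^{-1}.
\]
Hence $z_0$ contributes $\lessapprox E/K$.

From now on fix $l$. Put $y=y_l$, $\omega=\xi_l/|\xi_l|$ and $f=q_l(D)(\partial_nz\,dS)$, so that $(i\partial_t+\Delta)y=f$.

\textbf{Step 2.} The boundary source.

We claim that
\begin{equation}\label{source}
\iint|y||f|\,dx\,dt\lessapprox1 .
\end{equation}
The kernel of $q_l(D)$ is $O(\kappa)$, where $\kappa(x)=K^3\la Kx\ra^{-10}$, and $\kappa*\kappa\lesssim\kappa$. Thus
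\[
\int|y||f|\,dx\lesssim\int_{\partial\Omega}|\partial_nz|\,(\kappa*|z|)\,dS .
\]
Since $\int_{\partial\Omega}\kappa(x-x')\,dS(x')\lesssim K(1+Kd(x))^{-7}$, Lemma \ref{Llayer} shows that
\[
\|\kappa*|z|\|_{L^2(\R\times\partial\Omega)}^2\lesssim K\iint(1+Kd)^{-7}|z|^2\lessapprox K^{-1}.
\]
Together with the bound on $\partial_nz$, this proves \eqref{source}.

\textbf{Step 3.} Mass crossing energy.

We use a smoothed form of the functional of \cite{SZ}. Put $a(t,\zeta)=\int_{-\infty}^\zeta e^\omega(t,\zeta')\,d\zeta'$. The hypotheses give
\[
0\le a\le\pi E,\qquad\partial_\zeta a=e^\omega,\qquad\partial_ta\ge-\nu e^\omega-c(t)-\pi\|g(t)\|_1 .
\]
With $a$ and $e^\omega$ evaluated at $\zeta=x\cdot\omega$, we have
\[
\frac d{dt}\int a|y|^2dx=\int\partial_ta\,|y|^2dx+2\int e^\omega\Im(\bar y\,\omega\cdot\nabla y)\,dx+2\Im\int a\bar yf\,dx .
\]
By the Fourier support of $y$,
\[
\omega\cdot\nabla y=i|\xi_l|y+c_0K\,\kappa_0*y,\qquad|\kappa_0(x)|\le C(c_0K)^3\la c_0Kx\ra^{-10},
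\]
with $C$ absolute. If $c_0K\ge\mu$, then \eqref{phi} shows that convolution with $\kappa_0$ is bounded on $L^2(e^\omega dx)$ by an absolute constant $C_1\ge1$. Fix $c_0=1/(8C_1)$ and $A_0=1/c_0$. Then $2|\xi_l|-2C_1c_0K-\nu\ge K/2$. Integrating in time, and using $\|y\|_2\lesssim1$ and \eqref{source}, we obtain
\begin{equation}\label{cross}
\int_I\int_\R e^\omega(t,\zeta)Y(t,\zeta)\,d\zeta\,dt\lessapprox\frac EK,\qquad Y(t,\zeta):=\int_{x\cdot\omega=\zeta}|y|^2 .
\end{equation}

\textbf{Step 4.} Conclusion.

On almost every plane $\{x\cdot\omega=\zeta\}$ we apply H\"older's inequality, the embedding $H^1(\R^2)\subset L^p(\R^2)$ with $p$ large, and Bernstein's inequality for $y$. This gives
\[
\int_{x\cdot\omega=\zeta}b^2|y|^2\lessapprox Y(t,\zeta)\int_{x\cdot\omega=\zeta}e .
\]
Since $y$ has frequency $O(K)$, we also have $Y\lesssim\phi_K*Y\le(K/\mu)\,\phi_\mu*Y$. Hence
\[
\int b^2|y|^2dx\lessapprox\frac K\mu\int e^\omega Y\,d\zeta ,
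\]
and \eqref{cross} completes the proof.
\end{proof}

\subsection{The inhomogeneous estimate}
For a weight $\rho(t,x)\ge0$ we write $\|f\|_{\rho,I}^2=\int_I\int_\Omega\rho|f|^2$, and we omit $I$ when $I=\R$.

\begin{lemma}\label{Lret}
Let $N\ge2$, $\eta\ge N^{-1}$ and $D\ge1$, and let $P=P_\Lambda$ with $\Lambda\subset[0,8N]$. Let $\rho\ge0$ be bounded, with $\|\rho\|_{L^2_{t,x}}\le N^D$, and suppose that
\[
\|e^{it\DO}Pf\|_{\rho,I}\le\eta\|f\|_2\qquad\text{for all }f\in L^2 .
\]
Let $\LL w=\rho f_1+f_2$ on $I$ and $t_0\in I$. Put $\mathcal N=\eta\|f_1\|_{\rho,I}+\|f_2\|_{L^1_tL^2_x(I)}$. Then
\begin{gather}
\sup_{t\in I}\big\|P\big(w(t)-e^{i(t-t_0)\DO}w(t_0)\big)\big\|_2\le\mathcal N,\label{ret1}\\
N^{-1/3}\|Pw\|_{L^3_tL^6_x(I)}+\eta^{-1}\|Pw\|_{\rho,I}\lessapprox\|w(t_0)\|_2+\mathcal N,\label{ret2}
\end{gather}
with constants that may depend on $D$.
\end{lemma}

\begin{proof}
Estimate \eqref{ret1} follows by duality. In \eqref{ret2}, the contributions of $w(t_0)$ and $f_2$ are bounded by the hypothesis, Proposition \ref{PStr} and Minkowski's inequality. The contribution of $f_1$ to the $L^3_tL^6_x$ norm is bounded by the Christ--Kiselev lemma. It remains to show that the operator
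\[
g\longmapsto\rho^{1/2}(t)\int_{t'\in I,\ t'<t}e^{i(t-t')\DO}P(\rho^{1/2}g)(t')\,dt'
\]
has norm $O(\eta^2\log N)$ on $L^2(I\times\Omega)$. Its adjoint handles the times $t<t_0$.

As in \cite{CK}, bisect $I$ repeatedly with respect to the measure $\|\rho(t)\|_2^2\,dt$. Up to a null set, $\{t'<t\}$ is the disjoint union of the products of sibling intervals. If $I'$ is an interval of generation $l$, then the hypothesis and the $L^4_{t,x}$ Strichartz estimate give
\[
\|e^{it\DO}Pf\|_{\rho,I'}^2\lesssim\min\{\eta^2,\ 2^{-l/2}N^{D+1}\}\|f\|_2^2 .
\]
Different pairs of siblings in one generation are disjoint. So the same minimum bounds the norm of the part of the operator that comes from generation $l$. The sum over $l$ is $O(\eta^2\log N)$.
\end{proof}

\section{Long-time estimates}\label{S4}

\subsection{The induction}
Fix $\frac12<s<1$ and put
\[
\delta=s-\tfrac12,\qquad\sigma=s-\tfrac\delta4 .
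\]
Let $u_0\in H^2_D$ and $T\ge1$. In this section $u$ denotes the solution of \eqref{NLS} on $[-T,T]$, continued by the linear flow for $|t|>T$. Thus $u$ is bounded in $H^2_D$, its mass is constant, and
\[
\LL u=\gamma F(u)\quad\text{on }\R\times\Omega,\qquad\gamma=\mathbf 1_{[-T,T]}(t).
\]
Set $R=1+\|u_0\|_{H^s_D}$ and $S=\|u\|_{L^4(\R\times\Omega)}$. By Proposition \ref{PStr}, $S$ is finite.

For dyadic $N$ we say that $(\mathrm H_N)$ holds if
\begin{gather}
\|\nabla u_{\le N}\|_{L^\infty_tL^2_x}\le N^{1-\sigma},\qquad\sup_{|t|\le T}\|u_{\le N}(t)\|_4^2\le N^{1-\sigma},\label{H1}\\
\|u_{>N}\|_{L^\infty_tL^2_x}\le N^{-\sigma},\qquad\|u_{>N}\|_{L^3_tL^6_x}\le N^{\frac13-\sigma},\label{H2}\\
\sup_{t_0\in\R}\|u(t+t_0,x)\,u_{>N}(t,x)\|_{L^2_{t,x}}\le N^{-\sigma-\frac3{16}\delta}.\label{H3}
\end{gather}

\begin{lemma}\label{Lbase}
$(\mathrm H_N)$ holds for all $N$ that are sufficiently large, depending on $u$ and $T$.
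\end{lemma}

\begin{proof}
In this proof constants depend on $u$ and $T$. The bounds \eqref{H1} follow from $u\in L^\infty_tH^1_D$. Since $u_t\in L^\infty_tL^2_x$, we have $\|u_{>N}\|_{L^\infty_tL^2_x}\lesssim N^{-2}$. Next, $\gamma F(u)$ is bounded in $H^2_D$ and has compact support in time. By \eqref{Bern} and Proposition \ref{PStr},
\[
\|u_{>N}\|_{L^3_tL^6_x}\lesssim\|P_{(N,\infty)}u\|_{L^3_tL^6_x}+N^{-2}\|\partial_tP_{[0,N]}u\|_{L^3_tL^6_x}\lesssim N^{-3/2}.
\]
This gives \eqref{H2}. Finally, the inequality
\begin{equation}\label{interp}
\|f\|_{L^4_{t,x}}^4\le\|f\|_{L^\infty_tL^2_x}\|f\|_{L^3_tL^6_x}^3
\end{equation}
shows that the left side of \eqref{H3} is $O(SN^{-3/2})$.
\end{proof}

The rest of this section proves the inductive step.

\begin{proposition}\label{Pstep}
For each $D\ge1$ there is $N_0=N_0(s,D,\Omega)$ with the following property. Suppose that $(\mathrm H_{2N})$ holds and that
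\begin{equation}\label{Nlarge}
N\ge N_0,\qquad R\le N^{\delta/16},\qquad S^4\le N^D .
\end{equation}
Then $(\mathrm H_N)$ holds, and
\begin{equation}\label{gain}
\sup_{t\in\R}\big\|P_{[4N,8N]}\big(u(t)-e^{it\DO}u_0\big)\big\|_2\le N^{-s-\frac9{32}\delta}.
\end{equation}
\end{proposition}

We assume these hypotheses from now on, and abbreviate
\[
U=u_{\le2N},\qquad m=N^{-2\sigma},\qquad E=N^2m,\qquad\theta=Nm=N^{-\frac32\delta}.
\]
Here $m$ is the size of the high frequency mass, $E$ is the size of the low frequency energy, and $\theta$ is the small parameter. We work with the frequencies
\[
L_i=A^{i-J}N,\qquad0\le i\le J .
\]
The integer $J$ is fixed so that $\frac38\delta(J-1)\ge D+3$. The dyadic number $A\ge8$ is an absolute constant, chosen in \eqref{A} below. Implicit constants may depend on $s$, $D$, $\Omega$, $A$ and $J$, but not on $u$, $T$ or $N$. In particular all the $L_i$ are comparable to $N$.

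\begin{lemma}\label{Lbasic}
Let $\lambda\in[L_0,2N]$ be dyadic and let $I$ be an interval. Then
\begin{gather}
\|F(u)\|_{L^1_tL^2_x(I)}\lesssim\theta\sqrt m\,(1+N^2|I|),\qquad\|\LL u_{\le\lambda}\|_{L^\infty_tL^2_x}\lesssim\theta N^2\sqrt m,\label{b1}\\
\|u_{\le\lambda}\|_{L^\infty_tH^1_D}^2\lesssim E,\qquad\|\partial_tu_{\le\lambda}\|_{L^\infty_tL^2_x}\lesssim N^2\sqrt m,\qquad\|u_{\le\lambda}\|_{L^\infty_{t,x}}^2\lesssim\theta N^2,\label{b2}\\
\|u_{\le\lambda}(t)\|_4^4\lesssim E\,\big\la N^2\dist(t,[-T,T])\big\ra .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|F(u)\|_2\lesssim\|U\|_6^3+\|u_{>2N}\|_6^3$ and $\|U\|_6^3\lesssim E^{3/2}=\theta N^2\sqrt m$. With $(\mathrm H_{2N})$ this gives the first bound in \eqref{b1}. The second follows by convolution.

For $\lambda\le N$ we have $u_{\le\lambda}=\Pi_\lambda U$, so it suffices to prove the other bounds for $U$. The $H^1_D$ bound holds because $R^2\le E$. Pairing $iU_t=-\Delta U+\LL U$ with $iU_t$ gives
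\[
\|U_t\|_2^2\le\|\nabla U_t\|_2\|\nabla U\|_2+\|U_t\|_2\|\LL U\|_2 .
\]
By \eqref{Bern} and \eqref{b1}, both $\|U_t\|_2$ and $\|\Delta U\|_2$ are $O(N^2\sqrt m)$. Then \eqref{Agmon} gives the $L^\infty$ bound. Finally,
\[
\big|\partial_t\|U\|_4^4\big|\le4\|U\|_6^3\|U_t\|_2\lesssim\theta N^2E,
\]
and $(\mathrm H_{2N})$ yields \eqref{b3}.
\end{proof}

Fix a function $k_1\sim\la t\ra^{-10}$ with integral $1$ and time spectrum in $[-1,1]$. One may take a multiple of $\la t\ra^{-10}*|\psi|^2$ with $0\ne\hat\psi\in C_c^\infty(-\frac12,\frac12)$. For the rest of this section $*$ denotes convolution in time. We define
\[
k(t)=L_0^2k_1(L_0^2t),\qquad\Gamma=k*\gamma,\qquad\rho=k*|U|^2,\qquad B(\lambda)=\|u_{>\lambda}\|_\rho^2 .
\]
The quantity $B(\lambda)$ is the long-time bilinear norm that we must control. We have $0\le\Gamma\le1$, $\|\gamma-\Gamma\|_{L^1}\lesssim N^{-2}$ and $\rho\lesssim\theta N^2$. Each of the functions $f=k,\Gamma,\rho$ satisfies
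\begin{equation}\label{slow}
f(t+t')\le C\la L_0^2t'\ra^{10}f(t)
\end{equation}
with $C$ absolute.

We write $\Av$ for convolution with a kernel $N^2\kappa(N^2t)$, where $\kappa\ge0$ is rapidly decreasing and may change from line to line. For $f\ge0$ and $0\le\beta\le1$, \eqref{slow} and Cauchy--Schwarz give
\begin{equation}\label{Av}
\Av(\rho^\beta f)\lesssim\rho^\beta\Av f,\qquad(\Av f)^2\lesssim\Av(f^2),\qquad\iint\rho\,\Av f\lesssim\iint\rho f .
\end{equation}
Since $U=\Pi_{4N}U$, and $u_{\le\lambda}=\Pi_\lambda U$ for $\lambda\le N$, we also have
\begin{equation}\label{dom}
|u_{\le\lambda}|+N^{-2}|\partial_tu_{\le\lambda}|\lesssim\rho^{1/2}\qquad\text{for dyadic }\lambda\in[L_0,2N].
\end{equation}
Finally $\rho\lesssim k*\Av(|u|^2)$. So $(\mathrm H_{2N})$, H\"older's inequality and \eqref{Nlarge} give
\begin{equation}\label{Bends}
B(2N)\lesssim\theta^{1/4}m,\qquad B(L_0)+\|\rho\|_{L^2_{t,x}}^2\lesssim N^D .
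\end{equation}

We next expand the nonlinearity. Let $L\in[L_0,N/4]$ be dyadic, and put
\[
\ell=u_{\le L},\qquad h=u_{>L},\qquad G=\gamma F(u)-\Gamma F(\ell).
\]
The function $\Gamma F(\ell)$ has time spectrum in $|\tau|\le7L^2$. Hence
\begin{equation}\label{alg}
\Pi_\lambda(\Gamma F(\ell))=\Gamma F(\ell)\qquad\text{for }\lambda\ge4L .
\end{equation}
This is the identity that has no counterpart for the projections $P_\Lambda$.

Set $G_0=|u_{>2N}|^3+|\gamma-\Gamma||U|^3$. By $(\mathrm H_{2N})$ and Young's inequality,
\begin{equation}\label{G0}
\|G_0\|_{L^1_tL^2_x}\lesssim\theta\sqrt m,\qquad\|\Av G_0\|_{L^2_{t,x}}\lesssim\theta N\sqrt m .
\end{equation}
We claim that
\begin{equation}\label{Taylor}
|G|\lesssim\rho|h|+G_0,\qquad|G-\Gamma F'(\ell)h|\lesssim\rho^{1/2}|h|^2+G_0 .
\end{equation}
Indeed, $(\gamma-\Gamma)F(u)=O(G_0)$, so we need only consider $F(\ell+h)-F(\ell)$. Where $|u_{>2N}|\le\rho^{1/2}$, \eqref{dom} gives $|\ell|+|h|\lesssim\rho^{1/2}$, and we use Taylor's formula. Elsewhere $|\ell|+|h|\lesssim|u_{>2N}|$, and every term is $O(G_0)$.

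\subsection{The local energy of the low frequencies}
With $L$ as above, let $\mu=4L$ and $v=u_{\le\mu}$. Define
\[
e=k*\big(|v|^2+|\nabla v|^2+\tfrac12\Gamma|v|^4\big),\qquad
j=2k*\big(\Im(\bar v\nabla v)-\Re(\bar v_t\nabla v)\big).
\]
Slab averages are taken at the scale $\mu^{-1}$.

\begin{lemma}\label{Lenergy}
In $\R\times\R^3$ we have $\partial_te+\dive j=g_0+g_1$, where $g_0=\frac12k*(\Gamma'|v|^4)$ and
\begin{equation}\label{en1}
\|e\|_{L^\infty_tL^1_x}+\|g_0\|_{L^1_{t,x}}\lesssim E,\qquad\|g_1\|_{L^1_{t,x}}\lesssim N^2(B(L)+\theta m).
\end{equation}
There is a function $c(t)\ge0$ such that, for every unit vector $\omega$,
\begin{equation}\label{en2}
|j|^\omega\le C_0\mu\,e^\omega+c(t),\qquad\|c\|_{L^1}\lesssim N^2(B(L)+\theta m).
\end{equation}
The constant $C_0\ge1$ is absolute. In particular, it does not depend on $A$ or $J$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The conservation law.

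Define $r$ by $\LL v=\Gamma F(v)+r$. Direct computation gives the stated identity in $\Omega$, with
\[
g_1=2k*\big(\Im(\bar vr)-\Re(\bar v_tr)\big).
\]
Both $v$ and $v_t$ take values in $H^2_D$. So $j$ vanishes on $\partial\Omega$, and the identity holds in $\R^3$. The first bound in \eqref{en1} follows from \eqref{b2} and \eqref{b3}, because
\[
\Gamma(t)\lesssim\la N^2\dist(t,[-T,T])\ra^{-9},\qquad\Gamma'(t)=k(t+T)-k(t-T).
\]

\textbf{Step 2.} The energy flux.

Write $\Pi=\Pi_\mu$. Then $v=\ell+\Pi h$, and $|\Pi h|\lesssim\rho^{1/2}$ by \eqref{dom}. By \eqref{alg},
\[
r=\Pi G-\Gamma\big(F(v)-F(\ell)\big).
\]
We split $r=r_1+r_2$, where
\[
r_1=\Pi\big(\Gamma F'(\ell)h\big)-\Gamma F'(\ell)\Pi h=\Gamma F'(\ell)(1-\Pi)h-(1-\Pi)\big(\Gamma F'(\ell)h\big).
\]
From \eqref{Taylor} and \eqref{Av},
\begin{equation}\label{rb}
|r|\lesssim\rho\,\Av|h|+\Av G_0,\qquad|r_1|\lesssim\rho\,\Av|h|,\qquad|r_2|\lesssim\rho^{1/2}\Av(|h|^2)+\Av G_0 .
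\end{equation}
The coefficients of $\Gamma F'(\ell)$ have time spectrum in $|\tau|\le5L^2$. So the second formula for $r_1$ shows that its spectrum lies in $|\tau|\ge11L^2$. The products $\bar\ell r_1$ and $\bar\ell_tr_1$ then have spectrum in $|\tau|\ge9L^2$, and convolution with $k$ annihilates them. This removes the terms that are linear in $h$:
\[
\|g_1\|_{L^1_{t,x}}\lesssim\iint\big(|\Pi h|+|\partial_t\Pi h|\big)|r_1|+\iint\big(|v|+|v_t|\big)|r_2| .
\]
We have $|\Pi h|+|\partial_t\Pi h|\lesssim N^2\Av|h|$. By \eqref{rb}, \eqref{dom} and \eqref{Av}, the right side is
\[
\lesssim N^2B(L)+\big\||v|+|v_t|\big\|_{L^\infty_tL^2_x}\|G_0\|_{L^1_tL^2_x}\lesssim N^2(B(L)+\theta m).
\]
This proves \eqref{en1}. From \eqref{rb}, \eqref{G0} and $\rho\lesssim\theta N^2$ we also get
\begin{equation}\label{rL2}
\|r\|_{L^2_{t,x}}^2\lesssim\theta N^2(B(L)+\theta m).
\end{equation}

\textbf{Step 3.} The speed of the energy.

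In this step $C$ denotes absolute constants. Clearly
\begin{equation}\label{jb}
|j|\le2\mu e+\mu^{-1}k*|v_t|^2 .
\end{equation}
Let $\psi(x)=\phi_\mu(\zeta-x\cdot\omega)$, so that $|\nabla\psi|\le\mu\psi$. Pair the equation $iv_t=-\Delta v+\Gamma F(v)+r$ with $i\psi v_t$, integrate by parts, and use Young's inequality. This gives
\[
\int\psi|v_t|^2\le C\int\psi\big(\mu^{-2}|\nabla v_t|^2+\mu^2|\nabla v|^2+\Gamma|v|^6+|r|^2\big).
\]
If $N_0$ is large, then $|v|^2\le\mu^2$ by \eqref{b2}. Since $v=\Pi_{2\mu}v$, we have $|\nabla v_t|^2\le C\mu^4\,\kappa_\mu*|\nabla v|^2$, where $\kappa_\mu(t)=\mu^2\la\mu^2t\ra^{-20}$. By \eqref{slow} and $\mu\ge L_0$, we have $k*\kappa_\mu\le Ck$. Therefore
\[
(k*|v_t|^2)^\omega\le C\mu^2e^\omega+C\mu\,k*\|r\|_{L^2_x}^2 ,
\]
where we used $\psi\le\mu$ in the last term. In view of \eqref{jb} and \eqref{rL2}, \eqref{en2} holds with $c=Ck*\|r\|_{L^2_x}^2$.
\end{proof}

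We can now fix $A$. It is the least dyadic number with
\begin{equation}\label{A}
A\ge8A_0C_0 .
\end{equation}

\subsection{The long-time bilinear estimate}

\begin{lemma}\label{Lband}
Let $L=L_i$ with $0\le i<J$. Put
\[
\lambda=AL,\qquad P=P_{[\lambda/2,8N]},\qquad w=U-u_{\le\lambda}.
\]
\begin{enumerate}
\item[(a)] The line $\R$ can be split into $O(1+B(L)/m)$ intervals $I$, on each of which
\[
\|e^{it\DO}Pf\|_{\rho,I}\lessapprox\theta^{1/4}\|f\|_2 .
\]
\item[(b)] Each of $\LL w$ and $\LL u_{>\lambda}$ has the form $\rho f_1+f_2$, with $\|f_1\|_\rho^2\lesssim B(L)$ and $\|f_2\|_{L^1_tL^2_x}\lesssim\theta\sqrt m$. Also $\|w\|_{L^\infty_tL^2_x}\lesssim\sqrt m$.
\item[(c)] The function $\tilde w=(1-P)w$ satisfies
\[
N\|\tilde w\|_{L^2_{t,x}}+\|\tilde w\|_{L^\infty_tL^2_x}+N^{-1/3}\|\tilde w\|_{L^3_tL^6_x}\lesssim\theta^{1/2}(B(L)+\theta m)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
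(a) We keep the notation of Lemma \ref{Lenergy}. Put
\[
b=(k*|v|^2)^{1/2},\qquad\rho_1=k*|U-v|^2 ,
\]
so that $\rho\le2b^2+2\rho_1$. Since $U-v=(\Pi_{2N}-\Pi_\mu)h$, \eqref{dom} and \eqref{Av} give
\[
\|\rho_1\|_{L^2_{t,x}}^2\le\|U-v\|_{L^4_{t,x}}^4\lesssim\|U-v\|_\rho^2\lesssim B(L).
\]
By this bound and Lemma \ref{Lenergy}, we can split $\R$ into $O(1+B(L)/m)$ intervals $I$ on which
\[
\|g_1\|_{L^1(I\times\R^3)}+\|c\|_{L^1(I)}\le E,\qquad\|\rho_1\|_{L^2(I\times\Omega)}^2\le m .
\]
Cauchy--Schwarz gives $b^2+|\nabla b|^2\le e$, and \eqref{b2} gives $b^2\lesssim EN$. By \eqref{A}, every $K\ge\lambda/2$ satisfies $K\ge A_0C_0\mu$. So Proposition \ref{Pmoving} applies on $I$, with $\nu=C_0\mu$ and a multiple of $E$, to each of the $O(1)$ dyadic pieces of $Pf$. For $\rho_1$ we use H\"older's inequality and the $L^4_{t,x}$ Strichartz estimate. Altogether,
\[
\|e^{it\DO}Pf\|_{\rho,I}^2\lessapprox\big(E/N+\sqrt{mN}\big)\|f\|_2^2\lesssim\theta^{1/2}\|f\|_2^2 .
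\]

(b) By \eqref{alg}, $\LL w=(\Pi_{2N}-\Pi_\lambda)G$ and $\LL u_{>\lambda}=(1-\Pi_\lambda)G$. So \eqref{Taylor} gives
\begin{equation}\label{Lw}
|\LL w|\lesssim\rho\,\Av|h|+\Av G_0,\qquad|\LL u_{>\lambda}|\lesssim\rho(|h|+\Av|h|)+G_0+\Av G_0 .
\end{equation}
The decompositions follow from \eqref{Av} and \eqref{G0}. Since $w=(1-\Pi_\lambda)U$, the last claim follows from \eqref{Bern} and \eqref{b2}.

(c) The time spectrum of $w$ lies in $\lambda^2\le|\tau|\le8N^2$. On the range of $1-P$, the spectrum of $-\DO$ lies in $[0,\lambda^2/4]\cup[64N^2,\infty)$. Thus $\LL$ is elliptic on $\tilde w$. By the spectral theorem, Plancherel's theorem in $t$, \eqref{Lw} and \eqref{G0},
\[
\|(N^2-\DO)\tilde w\|_{L^2_{t,x}}^2\lesssim\|\LL w\|_{L^2_{t,x}}^2\lesssim\theta N^2(B(L)+\theta m).
\]
Now use \eqref{Bern} and the embedding $H^1_0\subset L^6$.
\end{proof}

\begin{proposition}[Long-time bilinear estimate]\label{Plong}
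We have $B(L_{J-1})+B(N/4)\lesssim\theta^{1/4}m$.
\end{proposition}

\begin{proof}
In the setting of Lemma \ref{Lband}, apply \eqref{ret2} on each interval of part (a). This is allowed by \eqref{Bends}. With part (b) we get
\[
\|Pw\|_{\rho,I}^2\lessapprox\theta^{1/2}m+\theta\|f_1\|_{\rho,I}^2 .
\]
Summing over the intervals gives $\|Pw\|_\rho^2\lessapprox\theta^{1/2}(m+B(L))$. By part (c) and $\rho\lesssim\theta N^2$, we have $\|\tilde w\|_\rho^2\lesssim\theta^2(m+B(L))$. Since $u_{>\lambda}=u_{>2N}+w$, \eqref{Bends} yields
\begin{equation}\label{rec}
B(L_{i+1})\lesssim\theta^{1/4}\big(m+B(L_i)\big),\qquad0\le i<J .
\end{equation}
Iterating and using \eqref{Bends} again, we find
\[
B(L_{J-1})\lesssim\theta^{1/4}m+\theta^{(J-1)/4}N^D .
\]
By the choice of $J$, the last term is at most $N^{-3}\le\theta^{1/4}m$. Finally $u_{>N/4}=(1-\Pi_{N/4})u_{>L_{J-1}}$, so $B(N/4)\lesssim B(L_{J-1})$ by \eqref{Av}.
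\end{proof}

\subsection{Closing the induction}

\begin{proof}[Proof of Proposition \ref{Pstep}]
\textbf{Step 1.} The initial time.

Let $z=e^{it\DO}u_0$ and $y=u-z$. By \eqref{b1}, $\|y(t)\|_2\lesssim\theta\sqrt m\,\la N^2t\ra$. For $w=U-u_{\le N}$ it follows that
\begin{equation}\label{w0}
\|w(0)\|_2\lesssim RN^{-s}+\theta\sqrt m\lesssim N^{-\frac3{16}\delta}\sqrt m .
\end{equation}
Since $\Delta y_{\le N}=-i\partial_ty_{\le N}+\LL u_{\le N}$, we also have
\[
\|y_{\le N}(t)\|_2+N^{-2}\|\Delta y_{\le N}(t)\|_2\lesssim\theta\sqrt m\,\la N^2t\ra .
\]
Interpolation and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{y0}
\|y_{\le N}(t)\|_{H^1_D}^2+\|y_{\le N}(t)\|_4^4\lesssim\theta^2E\,\la N^2t\ra^4 .
\end{equation}
For the linear part we use $\|f\|_4^4\le\|f\|_3^2\|f\|_6^2$, the embedding $H^s_D\subset L^3$ and \eqref{Nlarge}:
\begin{equation}\label{z0}
\|z_{\le N}(t)\|_{H^1_D}^2+\|z_{\le N}(t)\|_4^4\lesssim R^4N^{2-2s}\le N^{-\delta/4}E .
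\end{equation}

\textbf{Step 2.} Proof of \eqref{H1}.

Apply Lemma \ref{Lenergy} with $L=N/4$, so that $v=u_{\le N}$. Put $\EE(t)=\int e(t,x)\,dx$. By \eqref{y0} and \eqref{z0}, $\EE(0)\lesssim N^{-\delta/4}E$. By Proposition \ref{Plong}, $\|g_1\|_{L^1_{t,x}}\lesssim\theta^{1/4}E$.

The term $g_0$ has the favorable sign up to a tail. Indeed $\Gamma'\le k(\cdot+T)$, so \eqref{b3} gives, for $t>0$,
\[
\int_0^t\!\!\int g_0\,dx\,dt'\le CE\int_0^\infty N^2\la N^2(t'+T)\ra^{-9}dt'\lesssim N^{-16}E .
\]
For $t<0$ we use $-\Gamma'\le k(\cdot-T)$ in the same way. Hence $\sup_t\EE(t)\lesssim N^{-\delta/4}E$.

The identity $v=\Pi_{2N}v$ and \eqref{slow} give
\[
\|\nabla v(t)\|_2^2+\Gamma(t)\|v(t)\|_4^4\lesssim\EE(t).
\]
Since $\Gamma\gtrsim1$ on $[-T,T]$, \eqref{H1} follows if $N_0$ is large.

\textbf{Step 3.} Proof of \eqref{H2} and \eqref{H3}.

Apply Lemma \ref{Lband} with $L=L_{J-1}$. Then $\lambda=N$, and $w$ is as in Step 1. By Proposition \ref{Plong} there are only $O(1)$ intervals in part (a). So
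\begin{equation}\label{global}
\|e^{it\DO}Pf\|_\rho\lessapprox\theta^{1/4}\|f\|_2
\end{equation}
on the whole line. The linear flow commutes with time translations. Therefore \eqref{global} also holds for the weight $\rho'=\rho+\rho(\cdot+t_0)$, uniformly in $t_0$. In part (b) we may write $\rho f_1=\rho'f_1'$ with $\|f_1'\|_{\rho'}\le\|f_1\|_\rho$. Lemma \ref{Lret} thus applies on $\R$, with the weight $\rho'$, the initial time $0$, and
\begin{equation}\label{Nb}
\mathcal N\lessapprox\theta^{1/4}B(L)^{1/2}+\theta\sqrt m\lesssim\theta^{3/8}\sqrt m=N^{-s-\frac5{16}\delta}.
\end{equation}
We use it for $Pw$, and part (c) for $\tilde w$. In view of \eqref{w0},
\[
\|w\|_{L^\infty_tL^2_x}+N^{-1/3}\|w\|_{L^3_tL^6_x}+\theta^{-1/4}\|w\|_{\rho'}\lessapprox N^{-\frac3{16}\delta}\sqrt m .
\]
By \eqref{dom} and \eqref{interp}, this implies
\[
\|u(\cdot+t_0)w\|_{L^2_{t,x}}\lesssim\|w\|_{\rho'}+\|u_{>2N}\|_{L^4_{t,x}}\|w\|_{L^4_{t,x}}\lesssim\theta^{1/4}\sqrt m=N^{-\sigma-\frac38\delta}.
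\]
So $w$ satisfies each of the three bounds in \eqref{H2} and \eqref{H3} with a negative power of $N$ to spare. By $(\mathrm H_{2N})$, the function $u_{>2N}$ satisfies each of them with a factor at most $2^{-1/6}$. Since $u_{>N}=u_{>2N}+w$, we obtain \eqref{H2} and \eqref{H3} for large $N_0$.

\textbf{Step 4.} Proof of \eqref{gain}.

Let $P'=P_{[4N,8N]}$, so that $P'=P'P$. By Lemma \ref{Lband}(b), \eqref{ret1} and \eqref{Nb},
\[
\sup_t\big\|P'\big(u_{>N}(t)-e^{it\DO}u_{>N}(0)\big)\big\|_2\lessapprox N^{-s-\frac5{16}\delta}.
\]
The time spectrum of $u_{\le N}$ lies in $|\tau|\le2N^2$, while $-\DO\ge16N^2$ on the range of $P'$. So $P'u_{\le N}$ is obtained from $\LL u_{\le N}$ by applying the operator-valued multiplier $\varphi(\tau/4N^2)(\DO-\tau)^{-1}P'$. Its kernel is $O(\la N^2t\ra^{-2})$ in operator norm. By \eqref{b1},
\[
\|P'u_{\le N}\|_{L^\infty_tL^2_x}\lesssim\theta\sqrt m\le N^{-s-\frac5{16}\delta}.
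\]
The last two estimates give \eqref{gain} for large $N_0$.
\end{proof}

\section{Global well-posedness and scattering}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the notation of Section \ref{S4} with $D=16/\eps$. Let $X$ be one plus the left side of the desired estimate, which is finite. Let $S_T=1+\|u\|_{L^4([-T,T]\times\Omega)}$, and let $N_*$ be the least dyadic number satisfying \eqref{Nlarge}.

By Lemma \ref{Lbase}, Proposition \ref{Pstep} and downward induction, \eqref{gain} holds for all dyadic $N\ge N_*$. Since $s'=s+\frac\delta4<s+\frac9{32}\delta$, these bounds are summable in $H^{s'}_D$. For frequencies below $4N_*$ we use conservation of mass. As $s'<2$, we get
\[
X\lesssim_\eps RN_*^2\lesssim_\eps R^{C}(1+S)^{\eps/2},\qquad C=C(s).
\]
Proposition \ref{PStr}, applied for $|t|>T$, gives $1+S\lesssim S_T+R+X\lesssim S_TRX$. Since $\eps\le1$, it follows that $X^{1/2}\lesssim_\eps R^{C+1}S_T^{\eps/2}$.
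\end{proof}

For star-shaped obstacles we need the interaction Morawetz estimate of Planchon--Vega \cite[Proposition 2.9]{PV}. We recall how it is derived, in the form that we use.

\begin{lemma}[Interaction Morawetz inequality]\label{LMor}
Suppose that the obstacle is star-shaped, and let $u\in C([-T,T];H^2_D)$ solve \eqref{NLS}. Then, uniformly in $T$,
\[
\|u\|_{L^4([-T,T]\times\Omega)}\lesssim Z:=\sup_{|t|\le T}\|u(t)\|_{H^{1/2}_D}.
\]
\end{lemma}

\begin{proof}
We may assume that $x\cdot n\ge0$ on $\partial\Omega$. If $\nabla a$ is bounded and Lipschitz, then $|M_a|\lesssim Z^2$. For $a=\la x\ra$ all terms in Lemma \ref{Lvirial} are nonnegative, so
\[
\iint\la x\ra^{-7}\big(|\nabla u|^2+|u|^2+|u|^4\big)\lesssim Z^2 .
\]
Taking next $a\in C_c^\infty(\R^3)$ with $\partial_na=1$, we get $\int\!\!\int_{\partial\Omega}|\partial_nu|^2\lesssim Z^2$.

Finally consider $\mathcal M=\int|u(y)|^2M_{|\cdot-y|}\,dy$. As in \cite{CKSTT}, $|\mathcal M|\lesssim Z^4$. The mass current vanishes on $\partial\Omega$, so the only change to the Euclidean computation is the boundary term of Lemma \ref{Lvirial}:
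\[
\mathcal M'\ge8\pi\|u\|_4^4-2\|u\|_2^2\int_{\partial\Omega}|\partial_nu|^2\,dS .
\]
Integration in time proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $u_0\in H^2_D$. Put $R=1+\|u_0\|_{H^s_D}$ and $Y=1+\sup_{|t|\le T}\|u(t)\|_{H^s_D}$, and define $S_T$ as above. Theorem \ref{T2} gives
\begin{equation}\label{final}
Y\lesssim_\eps R^CS_T^\eps .
\end{equation}
Covering $[-T,T]$ by the intervals of Proposition \ref{PLWP}, we find $S_T\lesssim TY^{C}$. For small $\eps$, \eqref{final} then yields $Y\lesssim_\eps R^{2C}T^{2\eps}$. If the obstacle is star-shaped, Lemma \ref{LMor} gives $S_T\lesssim Y$ instead. Taking $\eps=\frac12$ in \eqref{final}, we obtain $Y+S_T\lesssim R^{2C}$, uniformly in $T$.

Now let $u_0\in H^s_D$, and consider the solutions with data $P_{[0,K]}u_0$. On $[-T,T]$ they obey the above bounds uniformly in $K$. So finitely many applications of Proposition \ref{PLWP} show that, as $K\to\infty$, they converge on $[-T,T]$ in $C_tH^s_D\cap L^2_tL^\infty_x$, and hence in $L^4_{t,x}$. The limit is the unique solution with data $u_0$. This proves (i) and the estimate in (iii). By weak lower semicontinuity, the estimate of Theorem \ref{T2} also holds for this solution.

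It remains to prove (ii), which also gives the scattering in (iii). Suppose that $u\in L^4(\R\times\Omega)$. By Theorem \ref{T2},
\[
e^{-it\DO}u(t)-u_0=-i\int_0^te^{-it'\DO}F(u(t'))\,dt'
\]
is bounded in $H^{s'}_D$. Since $F(u)\in L^{4/3}_{t,x}$, the dual of Proposition \ref{PStr} shows that this integral converges in $H_D^{-1/2}$ as $t\to\pm\infty$. As $s'>s$, it converges in $H^s_D$ by interpolation. Thus $u$ scatters.
\end{proof}

\begin{remark}\label{Rend}
We close with a comment on $s=\frac12$. The argument needs $\theta$ to be a negative power of $N$. This absorbs the losses $N^\eps$, and it allows a bounded number of applications of \eqref{rec} to remove the factor $N^D$. For data in $H^{1/2}_D$, the corresponding parameter tends to zero with no rate, and \eqref{rec} is too weak. In the radial Euclidean problem this is overcome in \cite{CSSWZ} by an exponential gain in frequency. We do not know whether such a gain holds outside a general non-trapping obstacle, whose concave parts can refocus outgoing waves.
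\end{remark}

\end{document}
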